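\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
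\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Non-integral Variations of Hodge Structure of Every Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baldi and Lam constructed non-integral polarized variations of $\Q$-Hodge structure with monodromy of type $\mathrm{SL}_2$, and left open the case of larger groups. We show that every simple type occurs, including $G_2$, $F_4$ and $E_8$, and that all of them occur over one projective curve, the Fermat curve of degree 30. The period maps are non-constant, and the primes at which integrality fails can be any given non-empty finite set.
\end{abstract}

\renewcommand\abstractname{R\'esum\'e}
\begin{abstract}
Baldi et Lam ont construit des variations de $\Q$-structures de Hodge polaris\'ees non enti\`eres \`a monodromie de type $\mathrm{SL}_2$. Nous montrons que tous les types simples apparaissent, y compris $G_2$, $F_4$ et $E_8$, et ce sur la courbe de Fermat de degr\'e 30. Les applications des p\'eriodes ne sont pas constantes, et l'ensemble fini non vide des nombres premiers o\`u l'int\'egralit\'e est en d\'efaut peut \^etre prescrit.
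\end{abstract}

\tableofcontents

\section{Introduction}

Variations of Hodge structure were introduced by Griffiths to describe the cohomology of a smooth projective family \cite{gr}. A variation obtained from such a family carries a lattice, and the lattice has strong consequences. For example, Deligne proved that a given variety supports only finitely many $\Q$-local systems of given rank which underlie an integral polarized variation \cite{de}. Simpson characterized complex variations as the fixed points of the $\CC^\times$-action on Higgs bundles \cite{s1}. His nonabelian Hodge conjecture predicts that every $\Z$-local system underlying such a variation is of geometric origin \cite[Conjecture 12.4]{s2}.

One may ask how much larger the class of polarized variations becomes when $\Z$ is replaced by $\Q$. Unitary local systems and their direct images give non-integral examples at once. Baldi and Lam \cite{bl} found examples of a different kind, by locating points with $S$-integral traces in Teichm\"uller space. For a finite set $S$ of primes, they say that an irreducible complex local system has \emph{property $(\widetilde P_S)$} if
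\begin{itemize}
\item its determinant is trivial;
\item the ring generated by its traces contains $\Z[S^{-1}]$;
\item it is a complex direct factor of an irreducible polarized variation of $\Q$-Hodge structure.
\end{itemize}
They proved that infinitely many curves of each genus $g\geq2$ carry a discrete and faithful local system of rank two with this property \cite[Theorem 1.6]{bl}. In the remark following that theorem they raise the corresponding problem for monodromy groups larger than $\mathrm{SL}_2$, and note that they know no strategy for producing non-trivial examples. The difficulty is that a representation underlies a variation only if it satisfies transcendental equations, and these have to hold for all Galois conjugates over the same curve.

Here we settle the existence problem for every simple group. Let $X$ be the Fermat curve
\begin{align*}
x^{30}+y^{30}=z^{30}.
\end{align*}

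\begin{theorem}\label{main}
Let $\g_\R$ be a non-compact simple real Lie algebra of Hermitian type, or one of $\g_{2(2)}$, $\mathfrak f_{4(4)}$, $\mathfrak e_{8(-24)}$. Let $S$ be a non-empty finite set of primes. Then there are a totally real number field $F$, an absolutely simple adjoint $F$-group $\bG$ and a representation $\pi_1(X)\to\bG(F)$ with the following properties, where $\mathbb V$ denotes the $\Q$-local system with fiber $\mathrm{Lie}(\bG)$.
\begin{enumerate}
\item At each real place of $F$, the Lie algebra of $\bG$ is either $\g_\R$ or compact, and the first case occurs.
\item $\mathbb V$ is irreducible, and its monodromy is Zariski dense in $\mathrm{Res}_{F/\Q}\bG$.
\item $\mathbb V$ underlies a polarized variation of $\Q$-Hodge structure of weight zero with non-constant period map.
\item The monodromy preserves a $\Z[S^{-1}]$-lattice, and it preserves no $\Z_{(p)}$-lattice for any $p\in S$.
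\end{enumerate}
\end{theorem}

By (4), none of these variations is of geometric origin. The Hermitian case includes the two exceptional domains, of types $E_6$ and $E_7$. For $G_2$, $F_4$ and $E_8$, the non-unitary real factors have the Hodge numbers
\begin{align*}
(1,4,4,4,1),\qquad(1,14,22,14,1),\qquad(1,56,134,56,1),
\end{align*}
respectively. Every complex simple Lie algebra has a real form in the above list, and we obtain the following answer to the problem of Baldi and Lam.

\begin{corollary}\label{cor}
For every complex simple adjoint group $G$ and every finite set $S$ of primes, there is a Zariski dense representation $\pi_1(X)\to G$ whose adjoint local system is non-unitary and has property $(\widetilde P_S)$.
\end{corollary}

The construction also shows that Deligne's finiteness theorem fails after inverting one prime, even for variations with large non-unitary monodromy.

\begin{theorem}\label{inf}
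Let $\g_\R\not\simeq\mathfrak{sl}_2(\R)$ be of Hermitian type, and fix $S$. Then there are infinitely many pairwise non-isomorphic local systems $\mathbb V$ of the same rank as in Theorem \ref{main}.
\end{theorem}

The proofs take place on an orbifold projective line covered by $X$. We choose the local monodromies so that the bundles which obstruct the deformations of the period map are acyclic. The transcendental equations then disappear, and the variations fill an open set of real representations. The Galois conjugates are controlled by the triangle group $(2,3,30)$, which is unitary at all real places but one. A theorem of Moret-Bailly supplies $S$-integral points in these open sets.

\vspace{2mm}

\noindent\textbf{Related works}.
Open sets of non-unitary variations on punctured spheres were found by Deroin and Tholozan for $\mathrm{PSL}_2(\R)$ \cite{dt}; see also \cite{mo}. They were extended to classical Hermitian groups by Tholozan--Toulisse \cite{tt} and Feng--Zhang \cite{fz}, and to real forms of $\mathrm{GL}_r$ by Wu \cite{wu}. Lemmas \ref{path} and \ref{disc} below are versions of this phenomenon, proved in the form we need. Those works treat one real representation at a time, whereas a rational variation requires all Galois conjugates together. The group $(2,3,30)$ is taken from Takeuchi's list \cite{ta}. The idea of deforming a triangle group out of a copy of $\mathrm{PGL}_2$, and of detecting Zariski density by first cohomology, appears in the work of Larsen, Lubotzky and Marion \cite{llm}. Unlike \cite{bl}, we do not obtain discrete or faithful monodromy, and we do not control the field $F$.

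\section{Hodge Representations of Orbifold Groups}

Throughout, $\zeta=e^{2\pi\sqrt{-1}/30}$. Fix distinct points $z_1,\cdots,z_n\in\mathbb P^1$ with $n\geq3$. The projective line with cone points of order $30$ at the $z_i$ is the quotient of the hyperbolic plane $\HH$ by
\begin{align*}
\Gamma=\Gamma_n=\langle\gamma_1,\cdots,\gamma_n\mid\gamma_1^{30}=\cdots=\gamma_n^{30}=\gamma_1\cdots\gamma_n=1\rangle,
\end{align*}
where $\gamma_i$ fixes a point $\tilde z_i$ over $z_i$ and acts on its tangent line by $\zeta$.

An \emph{orbifold bundle} $\cE$ is a $\Gamma$-equivariant holomorphic vector bundle over $\HH$. Its \emph{weights} $a_{ij}\in[0,1)$ are defined by the eigenvalues $e^{2\pi\sqrt{-1}a_{ij}}$ of $\gamma_i$ on $\cE|_{\tilde z_i}$. Its cohomology is that of the bundle of invariant sections over $\mathbb P^1$. Denote by $\cK$ the orbifold canonical bundle. The Riemann--Roch theorem reads
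\begin{align}\label{rr}
\chi(\cE)=\deg\cE+\rk\cE-\sum_{i,j}a_{ij},\qquad
\chi(\cE\otimes\cK)=\chi(\cE)-2\rk\cE+\#\{(i,j):a_{ij}\neq0\}.
\end{align}
An orbifold line bundle with $\chi=0$ is acyclic, since its invariant sections form $\mathcal O_{\mathbb P^1}(-1)$.

For a finite dimensional $\Gamma$-module $U$ we have $H^2(\Gamma,U)\simeq H^0(\Gamma,U^*)^*$ and
\begin{align}\label{euler}
e(U):=h^1(\Gamma,U)-h^0(\Gamma,U)-h^2(\Gamma,U)=\sum_{i=1}^n\mathrm{codim}\,U^{\gamma_i}-2\dim U.
\end{align}

Let $G$ be a simple adjoint Chevalley group, with maximal torus $T$, root system $\Phi$ and complex Lie algebra $\g$. Let $\tau$ be the compact conjugation determined by a Chevalley basis. A cocharacter $\mu$ of $T$ defines the following objects:
\begin{itemize}
\item gradings $\g=\bigoplus\g_j$ and $\Phi=\coprod\Phi_j$;
\item the connected real form $G_\R$ of $G$ with conjugation $\Ad\mu(-1)\circ\tau$;
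\item the parabolic subgroup $P$ with Lie algebra $\bigoplus_{j\leq0}\g_j$, and the open orbit $\cD\subset G/P$ of the base point under $G_\R$;
\item the horizontal subbundle $T^h_\cD\subset T_\cD$, which corresponds to $\g_1\subset\bigoplus_{j>0}\g_j$.
\end{itemize}

\begin{definition}
Let $\rho:\Gamma\to G_\R$ be a representation.
\begin{enumerate}
\item $\rho$ is called \emph{Hodge} if there is a $\rho$-equivariant holomorphic map $f:\HH\to\cD$ tangent to $T^h_\cD$. We call $f$ a \emph{period map}.
\item A period map $f$ is called \emph{unobstructed} if
\begin{align*}
H^1(f^*T_\cD)=0,\qquad H^0(f^*(T_\cD/T_\cD^h)\otimes\cK)=0.
\end{align*}
\end{enumerate}
\end{definition}

A period map makes $\Ad\rho$ a real variation of Hodge structure of weight zero, in which $\g_j$ has type $(-j,j)$. It is polarized by minus the Killing form. For trivial $\mu$ the group $G_\R$ is compact, $\cD$ is a point, and every representation is Hodge.

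\begin{lemma}\label{open}
If $\rho$ has an unobstructed period map $f$, then every $\rho':\Gamma\to G_\R$ close to $\rho$ has a period map, which is a small deformation of $f$.
\end{lemma}

\begin{proof}
This is an equivariant form of Kodaira's stability argument \cite{ko}. Choose a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite index, and put $C=\Gamma'\backslash\HH$. The flat $G/P$-bundles over $C$ form a holomorphic family over $B=\Hom(\Gamma,G(\CC))$, with an action of the finite group $\Gamma/\Gamma'$. The map $f$ is an invariant section of the member over $\rho$.

The obstructions to extending it as an invariant section over infinitesimal thickenings lie in
\begin{align*}
H^1(C,f^*T_\cD)^{\Gamma/\Gamma'}=H^1(f^*T_\cD)=0.
\end{align*}
Hence the relative Douady space of invariant sections is smooth over $B$ at $f$. So $f$ deforms to a $\rho'$-equivariant holomorphic map $f':\HH\to G/P$. For real $\rho'$ near $\rho$, it takes values in $\cD$ because $C$ is compact. The failure of $f'$ to be horizontal is a section of $f'^*(T_\cD/T^h_\cD)\otimes\cK$, and this bundle has no non-zero sections by semicontinuity.
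\end{proof}

\begin{lemma}\label{path}
Assume $\g=\g_{-1}\oplus\g_0\oplus\g_1$, so that $\cD$ is a bounded symmetric domain. Let $\rho_t$, $t\in[0,1]$, be a path in $\Hom(\Gamma,G_\R)$. Suppose that $\rho_0$ has a period map $f_0$ with $\chi(f_0^*T_\cD)=0$, and that some $\rho_0(\gamma_i)$ has an isolated fixed point in $\cD$. Then every $\rho_t$ is Hodge.
\end{lemma}

\begin{proof}
Since $\gamma_i$ has finite order, the elements $\rho_t(\gamma_i)$ are conjugate. Each has a unique fixed point $x_t$, which is continuous in $t$, and fixes no non-zero tangent vector there. Let $I$ be the set of $t$ for which $\rho_t$ has a period map $f_t$ with $\chi(f_t^*T_\cD)=0$.

Let $t\in I$. The bisectional curvature of $\cD$ is non-positive, so the squared norm of a section of $f_t^*T_\cD$ is subharmonic, hence constant. It vanishes at $\tilde z_i$. Thus $H^0(f_t^*T_\cD)=0$, and therefore $H^1(f_t^*T_\cD)=0$. By Lemma \ref{open}, $I$ is open.

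The maps $f_t$ are uniformly Lipschitz by the Schwarz lemma, and $f_t(\tilde z_i)=x_t$. They therefore form a normal family whose limits take values in $\cD$. Degrees and weights pass to such limits, so $I$ is closed by \eqref{rr}.
\end{proof}

We next introduce the triangle group on which both constructions are based. Put $K_0=\Q(\zeta+\zeta^{-1})$ and
\begin{align*}
\kappa=\frac{\zeta^{-2}+\zeta^{-3}}{1-\zeta^{10}}=\frac{\cos(\pi/30)}{\sin(\pi/3)}\in K_0,\qquad d=\frac{\kappa-1}{\kappa+1}.
\end{align*}
The four real places of $K_0$ are given by $\zeta\mapsto\zeta^k$ with $k=1,7,11,13$. Since $3\kappa^2=2+\zeta+\zeta^{-1}$, we have $0<d<1$ for $k=1$, and $d<0$ for $k=7,11,13$. A real place of a totally real field containing $K_0$ is called \emph{indefinite} in the first case and \emph{definite} in the others.

Let $\bU$ be the unitary group over $K_0$ of the Hermitian form $\diag(1,-d)$ on $\Q(\zeta)^2$. Let $\mathsf p$ be the orthogonal projection onto the line spanned by $(1,1)$. Its upper left entry is $(1+\kappa)/2$. Define elements of $\bU(K_0)$ by
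\begin{align*}
s_1=\diag(\zeta^{15},1),\qquad s_2=1+(\zeta^{10}-1)\mathsf p,\qquad s_3=(s_1s_2)^{-1}.
\end{align*}
For any idempotent $\mathsf q$ of rank one, we have
\begin{align}\label{trace}
\Tr\big(\diag(a,1)(1+(b-1)\mathsf q)\big)=a+b+(a-1)(b-1)\mathsf q_{11}.
\end{align}
This gives $\Tr(s_1s_2)=\zeta^{-2}+\zeta^{-3}$. As $\det(s_1s_2)=\zeta^{-5}$, the eigenvalues of $s_3$ are $\zeta^3$ and $\zeta^2$.

At the indefinite place, $\bU(\R)$ acts on the disc $\Delta=\{[z:1]:|z|^2<d\}$. The elements $s_1$ and $s_2$ are rotations by $\pi$ and $2\pi/3$. Their centers are at distance $\ell$ with $\cosh\ell=\kappa$, so they are two vertices of a triangle with angles $\pi/2,\pi/3,\pi/30$. Hence $s_3$ is the rotation by $2\pi/30$ about the third vertex, and it is conjugate in $\bU(\R)$ to $\diag(\zeta^3,\zeta^2)$.

\begin{lemma}[cf. \cite{dt}]\label{disc}
Let $m_1,\cdots,m_{n-2}$ be non-negative integers with sum $15$. Let $\gamma_i$ act on $\Delta$ by $z\mapsto\zeta^{m_i}z$ for $i\leq n-2$, and let $\gamma_{n-1},\gamma_n$ act by $s_2,s_3$. Then there is an equivariant holomorphic map $f:\HH\to\Delta$, and $\deg f^*T_\Delta=-\frac4{30}$.
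\end{lemma}

\begin{proof}
The action is non-elementary, so there is a unique equivariant harmonic map $f$ \cite{do,co}. The pullback connection makes $\cL=f^*T_\Delta$ an orbifold line bundle, whose weights have sum $\frac{26}{30}$.

The degree of $\cL$ is $-\frac1{2\pi}$ times the signed area of the image of a fundamental domain, and it can be computed with any equivariant map. We choose one which collapses a disc containing $z_1,\cdots,z_{n-2}$ to $0$, and sends the rest of the fundamental domain onto two adjacent copies of the above triangle. This gives
\begin{align*}
|\deg\cL|=1-\tfrac12-\tfrac13-\tfrac1{30}=\tfrac4{30}.
\end{align*}
Since $\chi(\cL)$ is an integer, \eqref{rr} forces $\deg\cL=-\frac4{30}$ and $\chi(\cL)=0$. By harmonicity, the conjugate of $\bar\partial f$ lies in $H^0(\cL^{-1}\otimes\cK)\simeq H^1(\cL)^*=0$.
\end{proof}

\section{Rational and $S$-integral Structures}

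Fix a non-empty finite set $S$ of primes and an element $p_0\in S$.

\begin{definition}
\
\begin{enumerate}
\item A representation over a finite extension of $\Q_p$ is called \emph{bounded} if its image is relatively compact.
\item A representation over a number field is called \emph{of type $(S,p_0)$} if it is
\begin{itemize}
\item bounded at every finite place not over $S$;
\item unbounded at every place over $S\backslash\{p_0\}$;
\item unbounded at some place over $p_0$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Th\'eor\`eme 1.3]{mb}}]\label{mb}
Let $K$ be a number field, and let $R$ be obtained from $\mathcal O_K$ by removing finitely many finite places. Let $\mathcal Y\to\mathrm{Spec}\,R$ be separated, surjective and of finite type, with $\mathcal Y$ irreducible and $\mathcal Y_K$ geometrically irreducible. Let $\Sigma$ be a proper subset of the set of places of $K$ not belonging to $\mathrm{Spec}\,R$. For $v\in\Sigma$, let $L_v/K_v$ be a finite Galois extension, and let $\Omega_v\subset\mathcal Y(L_v)$ be a non-empty Galois-stable open set of smooth points.

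Then $\mathcal Y$ has a point over the integral closure of $R$ in a finite extension $K'/K$ such that, for all $v\in\Sigma$, the algebra $K'\otimes_KL_v$ is a product of copies of $L_v$ and all the resulting $L_v$-points lie in $\Omega_v$.
\end{theorem}

\begin{proposition}\label{skolem}
Let $\mathbf H$ be a linear algebraic group over a totally real field $K$. Let $Y\subset\Hom(\Gamma,\mathbf H)$ be a closed geometrically irreducible subvariety, and $Y^\circ\subset Y$ a non-empty Zariski open subset. Suppose that
\begin{enumerate}
\item for each real place $v$, a non-empty open set $\Omega_v\subset Y(K_v)$ of smooth points is given;
\item for each finite place $v$, there is a bounded representation in $Y(\overline{K_v})$;
\item for some $\gamma\in\Gamma$, the function $\Tr\Ad\rho(\gamma)$ is non-constant on $Y$.
\end{enumerate}
Then there are a totally real finite extension $K'/K$ and a point $\rho\in Y^\circ(K')$ of type $(S,p_0)$ which lies in $\Omega_v$ at every place of $K'$ over each real place $v$.
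\end{proposition}

\begin{proof}
After adjoining a real quadratic field in which $p_0$ splits, $K$ has at least two places over $p_0$. Let $v_0$ be one of them. Embed $\mathbf H$ in some $\mathrm{GL}_m$, and let $\mathcal Y$ be the closure of $Y$ in $\mathrm{GL}_{m,R}^n$. Here $R$ is obtained by removing the places over $S$ and finitely many others, chosen so that $\mathcal Y\to\mathrm{Spec}\,R$ is surjective. Let $\Sigma$ consist of all places outside $\mathrm{Spec}\,R$ except $v_0$. We impose the following conditions.
\begin{itemize}
\item At a real place we use $\Omega_v\cap Y^\circ(K_v)$. It is non-empty because $\Omega_v$ is Zariski dense.
\item At $v\in\Sigma$ over $S$, we use the smooth points at which $\Tr\Ad\rho(\gamma)$ is not integral. By (3), they exist over a large enough $L_v$.
\item At the other $v\in\Sigma$, we use the smooth bounded points. Preserving a lattice is an open condition, and the smooth points are dense in $Y(\overline{K_v})$ for the $v$-adic topology. By (2), such points therefore exist over a large enough $L_v$.
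\end{itemize}
Theorem \ref{mb} now gives the result.
\end{proof}

From now on, the $z_i$ are chosen among the $30$-th roots of unity. We will only use $n\leq10$.

\begin{proposition}\label{descent}
Let $\bG'$ be a form of $G$ over a totally real field $K$, whose Lie algebra satisfies Theorem \ref{main} (1). Let $\rho:\Gamma\to\bG'(K)$ be Zariski dense, of type $(S,p_0)$, and Hodge at every real place. Then Theorem \ref{main} holds for $\g_\R$ and $S$, with $F\subset K$. Moreover, the complex factors of $\mathbb V$ have property $(\widetilde P_{S\backslash\{p_0\}})$.
\end{proposition}

\begin{proof}
The function $x/z:X\to\mathbb P^1$ has ramification index $30$ over each $z_i$. It is therefore a finite morphism from $X$ to the orbifold $\Gamma\backslash\HH$, and the image of $\pi_1(X)$ has finite index in $\Gamma$. Period maps pull back to $X$. Zariski density and boundedness are unaffected by passing to a subgroup of finite index.

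Let $F$ be the field generated by the traces of $\Ad\rho$. By Vinberg \cite{vi}, $\rho$ takes values in $\bG(F)$ for an $F$-form $\bG$ of $\bG'$, and subgroups of finite index have the same trace field. Each real place of $F$ extends to $K$, so (1) holds.

The Zariski closure of the monodromy in $\prod_{v|\infty}\bG_v$ surjects onto each factor. If it were a proper subgroup, Goursat's lemma would make two different embeddings of $F$ agree on the traces of a subgroup of finite index. This is impossible, which proves (2).

The local system $\mathbb V\otimes\R$ is the sum of the real variations $\Ad\rho_v$, and it is polarized by the rational form $-\Tr_{F/\Q}\circ\mathrm{Killing}$. At a non-compact place the period map is non-constant, as otherwise the monodromy would lie in a compact subgroup. This proves (3).

Since $\Gamma$ is finitely generated, it preserves a given lattice at almost all primes. Thus (4) follows from the definition of type $(S,p_0)$.

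Finally, let $p\in S\backslash\{p_0\}$. An absolutely irreducible representation over a local field with integral traces is bounded. Hence the trace ring of $\Ad\rho|_{\pi_1(X)}$ lies in no valuation ring of $F$ over $p$, and so it contains $1/p$.
\end{proof}

It remains to describe the forms of $G$ that will be used. Let $K\supset K_0$ be totally real, and put $E=K(\zeta)$. Let $\varphi:\mathrm{GL}_2\to G$ be a homomorphism over $E$ such that
\begin{align}\label{adm}
\mu(t):=\varphi(\diag(t,1))\in T,\qquad\tau(\varphi(g))=\varphi({}^t\bar g^{-1}).
\end{align}
The semilinear involution $\Ad\mu(-d)\circ\tau$ defines a $K$-form $\bG_\varphi$ of $G$. The group $\bG_\varphi(K)$ contains
\begin{itemize}
\item $\varphi(\bU(K))$;
\item the elements of finite order of $T(E)$;
\item $\varphi_\beta(\mathrm{SU}_2(K))$ for $\beta\in\Phi_0$, where $\varphi_\beta:\mathrm{SL}_2\to G$ is the root homomorphism and $\mathrm{SU}_2$ belongs to the standard Hermitian form on $E^2$.
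\end{itemize}
Conjugation by $\mu(\sqrt{|d|})$ identifies the identity component of $\bG_\varphi(K_v)$ with the compact form at a definite place, and with $G_\R$ at an indefinite place. In the latter case, $\varphi$ induces a horizontal holomorphic embedding $\Delta\hookrightarrow\cD$.

\section{Monodromy Groups of Hermitian Type}\label{herm}

Let $\g_\R$ be of Hermitian type. It is defined by a dominant cocharacter $\mu$ with $\g=\g_{-1}\oplus\g_0\oplus\g_1$, and the $\g_{\pm1}$ are irreducible under $[\g_0,\g_0]$. The highest root $\alpha$ lies in $\Phi_1$. Thus $\varphi_\alpha$ extends to a homomorphism $\varphi:\mathrm{GL}_2\to G$ over $\Z$ satisfying \eqref{adm}. Explicitly,
\begin{align}\label{diag}
\varphi(\diag(s,t))=\mu(st)\,\alpha^\vee(t^{-1}).
\end{align}
We construct a representation of $\Gamma_{10}$ in $\bG_\varphi$ in four steps.

\vspace{5pt}
\textbf{\emph{Step 1: There is a suitable representation of rank two.}}
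\vspace{5pt}

Let $Y\subset\Hom(\Gamma_4,\bU)$ be the $K_0$-variety of quadruples with $r_1r_2r_3r_4=1$ and $r_1=\diag(\zeta^{14},1)$, such that $r_2,r_3,r_4$ have the eigenvalues $\{\zeta,1\}$, $\{\zeta^{10},1\}$, $\{\zeta^3,\zeta^2\}$, respectively. It contains the point
\begin{align*}
r^*=(\diag(\zeta^{14},1),\diag(\zeta,1),s_2,s_3).
\end{align*}

\begin{proposition}\label{rank2}
There are a totally real field $K\supset K_0$ and a point $r\in Y(K)$ of type $(S,p_0)$ whose image is Zariski dense in $\mathrm{PGL}_2$, and which is joined to $r^*$ by a path in $Y(K_v)$ for every real place $v$.
\end{proposition}

\begin{proof}
Over $\CC$, write $r_2=1+(\zeta-1)\mathsf q$ and $r_3=1+(\zeta^{10}-1)\mathsf q'$, where $\mathsf q,\mathsf q'$ lie in the quadric surface of idempotents of rank one. Then $Y$ is the hypersurface
\begin{align*}
\Tr(r_1r_2r_3)=\zeta^{-2}+\zeta^{-3}.
\end{align*}
The matrix $r_1r_2$ is never scalar. So each fiber of $(\mathsf q,\mathsf q')\mapsto\mathsf q$ is a plane conic, and every component of $Y$ dominates the quadric.

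In an eigenbasis of $r_1r_2$, the conic is $\mathsf q'_{11}=c$, $\mathsf q'_{12}\mathsf q'_{21}=c(1-c)$ for a constant $c$. It is reducible only if $r_1r_2$ and $r_3$ are simultaneously triangular, which leaves finitely many values for $\Tr(r_1r_2)$. This trace is non-constant by \eqref{trace}. Hence $Y$ is geometrically irreducible, and condition (3) of Proposition \ref{skolem} holds.

Since $s_1$ and $s_2$ do not commute, the equation has non-zero differential at $r^*$. We take for $\Omega_v$ a connected neighborhood of this smooth point.

The orders of $\zeta^{14}$ and $\zeta^{11}$ are not prime powers, so $\zeta^{14}-1$ and $\zeta^{11}-1$ are units. By \eqref{trace}, there is therefore $c\in\Z[\zeta]$ such that
\begin{align*}
\mathsf q=\mathsf q'=\begin{pmatrix}c&1\\c(1-c)&1-c\end{pmatrix}
\end{align*}
is a point of $Y$. It is bounded at all finite places.

Apply Proposition \ref{skolem} to the locus $Y^\circ\ni r^*$ of representations which are absolutely irreducible on $\mathfrak{sl}_2$. The resulting $r$ is unbounded at some place, and its determinants are roots of unity. So its projective image is infinite, and then Zariski dense by irreducibility.
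\end{proof}

\textbf{\emph{Step 2: The first cone point is split into seven.}}
\vspace{5pt}

\begin{lemma}\label{roots}
If $\beta_1,\cdots,\beta_l\in\Phi_0$ are mutually orthogonal and $\delta\in\Phi_1$, then $\sum_i|\langle\delta,\beta_i^\vee\rangle|\leq2$.
\end{lemma}

\begin{proof}
Let $\delta'\in\Phi_1$ be the image of $\delta$ under the product of the reflections in the $\beta_i$. As $\delta+\delta'$ is neither zero nor a root, we have
\begin{align*}
0\leq\frac{2(\delta,\delta')}{(\delta,\delta)}=2-\sum_i\langle\delta,\beta_i^\vee\rangle\langle\beta_i,\delta^\vee\rangle\leq2-\sum_i|\langle\delta,\beta_i^\vee\rangle|.
\end{align*}
This is the claim.
\end{proof}

Divide the simple roots of $\Phi_0$ into two sets $\Pi_1,\Pi_2$, possibly empty, each consisting of pairwise non-adjacent roots. Put $\lambda_j=\sum_{\beta\in\Pi_j}\beta^\vee$. The sum of the simple coroots of a connected diagram is a coroot, so $\lambda_1+\lambda_2$ is also a sum of mutually orthogonal coroots. By Lemma \ref{roots},
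\begin{align}\label{small}
|\langle\delta,\lambda\rangle|\leq2\qquad\textrm{for }\delta\in\Phi_1,\ \lambda\in\{\lambda_1,\lambda_2,\lambda_1+\lambda_2\}.
\end{align}

The extension $\Q(\zeta)/K_0$ is unramified at all finite places, so $\mathrm{SU}_2$ is split at the finite places of $K$. By strong approximation \cite[Theorem 7.12]{pr}, the elements of $\mathrm{SU}_2(K)$ with entries in $\mathcal O_E[S^{-1}]$ are dense in $\mathrm{SU}(2)$ at a fixed real place. For $\beta\in\Pi_1\cup\Pi_2$, choose such elements $k_\beta$ so that the numbers $|(k_\beta)_{11}|$ are distinct and lie in $(0,1)$. Set
\begin{align*}
a_j&=\lambda_j(\zeta),\qquad k_j=\prod_{\beta\in\Pi_j}\varphi_\beta(k_\beta),\qquad b_j=k_ja_jk_j^{-1},\\
(u_1,\cdots,u_7)&=(a_1,\ a_2,\ (a_1a_2)^{-1},\ b_1,\ b_1^{-1},\ b_2,\ b_2^{-1}).
\end{align*}
The $u_i$ commute with $\mu$, satisfy $u_i^{30}=1$, and have product $1$. Since $\mu(\zeta^2)^7=\varphi(r_1)$, the formulas
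\begin{align}\label{def}
\rho(\gamma_i)=\mu(\zeta^2)u_i\quad(1\leq i\leq7),\qquad
\rho(\gamma_8)=\varphi(r_2),\quad\rho(\gamma_9)=\varphi(r_3),\quad\rho(\gamma_{10})=\varphi(r_4)
\end{align}
define a representation $\rho:\Gamma_{10}\to\bG_\varphi(K)$.

\vspace{5pt}
\textbf{\emph{Step 3: $\rho$ is Hodge at every real place.}}
\vspace{5pt}

Only the indefinite places need an argument. There, we move $r$ to $r^*$ and each $k_\beta$ to $1$. This joins $\rho$ by a path to a representation $\rho^*$ which preserves $\Delta\subset\cD$.

For $i\leq7$ we have $\rho^*(\gamma_i)=\mu(\zeta^2)\nu_i(\zeta)$, where the cocharacters $\nu_i$ satisfy the bound \eqref{small} and have sum zero. Thus $\gamma_1,\cdots,\gamma_8$ rotate $\Delta$ about $0$ with the exponents $2+\langle\alpha,\nu_i\rangle\geq0$ and $1$, whose sum is $15$. Lemma \ref{disc} provides a period map $f:\HH\to\Delta\subset\cD$ for $\rho^*$.

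The bundle $f^*T_\cD$ is a sum of line bundles $\cL_\delta$, indexed by $\delta\in\Phi_1$. Put $m=\langle\delta,\alpha^\vee\rangle\in\{0,1,2\}$. The curvature of $\cL_\delta$ is $\frac m2$ times that of $f^*T_\Delta$, so $\deg\cL_\delta=-\frac{2m}{30}$. By \eqref{diag} and \eqref{small}, its weights are
\begin{align*}
\frac{2+\langle\delta,\nu_i\rangle}{30}\quad(1\leq i\leq7),\qquad\frac1{30},\qquad\frac{10}{30},\qquad\frac{5-2m}{30}.
\end{align*}
Their sum is $1-\frac{2m}{30}$. Hence $\chi(\cL_\delta)=0$ for all $\delta$, and $\chi(f^*T_\cD)=0$. The element $\rho^*(\gamma_9)$ is conjugate to $\mu(\zeta^{10})$, which has an isolated fixed point. By Lemma \ref{path}, $\rho$ is Hodge.

\vspace{5pt}
\textbf{\emph{Step 4: $\rho$ is Zariski dense and of type $(S,p_0)$.}}
\vspace{5pt}

The image of $\rho$ contains all the $\varphi(r_i)$, so its Zariski closure contains $\varphi_\alpha(\mathrm{SL}_2)$. The image also contains $\mu(\zeta^2)=\rho(\gamma_4\gamma_5)^8$, and therefore $a_j$ and $b_j$.

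Let $t=\diag(\zeta,\zeta^{-1})$. The elements $t$ and $k_\beta tk_\beta^{-1}$ have projective order $15$ and no common eigenvector. Hence they generate a Zariski dense subgroup of $\mathrm{SL}_2$. For different $\beta$ these pairs are not conjugate in $\mathrm{PGL}_2$, because $\Tr t\neq0$ and
\begin{align*}
\Tr(tk_\beta tk_\beta^{-1})=2+(\zeta-\zeta^{-1})^2|(k_\beta)_{11}|^2.
\end{align*}
By Goursat's lemma, $a_j$ and $b_j$ generate a Zariski dense subgroup of $\prod_{\beta\in\Pi_j}\varphi_\beta(\mathrm{SL}_2)$. The Lie algebra of the closure of $\rho(\Gamma)$ thus contains $[\g_0,\g_0]$ and the root spaces of $\pm\alpha$. It therefore contains $\g_{\pm1}$, and equals $\g$.

Wherever $r$ is unbounded, so is $\rho$, since the determinants of the $r_i$ are roots of unity. Now take a finite place of $E$ not over $S$. There, $r$ preserves a lattice. This lattice is stable under
\begin{align*}
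\diag(1,0)=(\zeta^{14}-1)^{-1}(r_1-1),
\end{align*}
so it is the sum of its intersections with the two coordinate axes. Hence $r$ becomes integral after conjugation by some $\diag(c,1)$. The $u_i$ are integral and commute with $\mu(c)$, so $\rho$ becomes integral after conjugation by $\mu(c)$.

\vspace{5pt}

Together with Proposition \ref{descent}, these steps prove Theorem \ref{main} for Hermitian $\g_\R$.

\begin{proof}[Proof of Theorem \ref{inf}]
Here $\Phi_0\neq\emptyset$, so we may assume $\Pi_1\neq\emptyset$. We fix $K$ and $r$ and vary the $k_\beta$. Choose a positive multiple $N$ of $30$ such that $\gamma=(\gamma_1\gamma_4)^N$ lies in the image of $\pi_1(X)$. Then $\rho(\gamma)=(a_1b_1)^N$.

As the $k_\beta$ range over $\mathrm{SU}(2)$, the unitary element $a_1b_1$ can be trivial and can have infinite order. So $\Tr\Ad\rho(\gamma)$ is a non-constant continuous function on a connected space. It takes infinitely many values on the dense set of permitted choices. Each $\mathbb V$ has finitely many complex factors and has rank at most $[K:\Q]\dim G$, and the theorem follows.
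\end{proof}

\section{Monodromy Groups of Types $G_2$, $F_4$ and $E_8$}

These three groups have no Hermitian form, so horizontality is a real condition. We use only three cone points, and put $\Gamma=\Gamma_3$ and $K=K_0(\sqrt2)$.

The group $G$ contains a subgroup $\mathrm{SL}_3$ generated by long root subgroups. If $M$ is its centralizer, then (see for example \cite{sl})
\begin{align*}
\g=\mathfrak{sl}_3\oplus\mathfrak m\oplus(\CC^3\otimes J)\oplus(\CC^3\otimes J)^*,
\end{align*}
where $M$ and the $M$-module $J$ are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$G$&$G_2$&$F_4$&$E_8$\\
\hline
$M$&$\Z/3$&$\mathrm{SL}_3$&$E_6$\\
\hline
$J$&a non-trivial character&$\mathrm{Sym}^2\CC^3$&minuscule, of dimension $27$\\
\hline
\end{tabular}
\end{center}
Let $\varphi:\mathrm{GL}_2\to\mathrm{SL}_3\subset G$ be $\mathrm{Sym}^2\otimes\det^{-1}$, written in the standard orthonormal weight basis. It satisfies \eqref{adm}. The cocharacter $\mu$ is a long coroot, so $\dim\g_2=1$ and $\g_j=0$ for $j>2$. The real form $G_\R$ is the quaternionic one listed in Theorem \ref{main}.

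Let $T_M\subset T$ be the maximal torus of $M$, and $\z$ its Lie algebra. We define an element $w\in M\cap T$ with $w^{30}=1$.
\begin{itemize}
\item For $G_2$, it is the element acting on $J$ by $\zeta^{10}$.
\item For $F_4$ and $E_8$, it is $\lambda(\zeta)$, where $\lambda$ is half the sum of the positive coroots of $M$. This $\lambda$ lies in the coroot lattice.
\end{itemize}
In the second case, we write $m_\eta=\langle\eta,\lambda\rangle$ for a weight $\eta$ of $J$, and let $A$ be the set of weights of $J$ with $m_\eta\neq0$. The weights have multiplicity one and satisfy $|m_\eta|\leq8$; see Appendix \ref{app}.

Our base point is $\rho_0:\Gamma\to\bG_\varphi(K)$, given by
\begin{align*}
\rho_0(\gamma_1)=\varphi(s_1)w^{-1},\qquad\rho_0(\gamma_2)=\varphi(s_2)w,\qquad\rho_0(\gamma_3)=\varphi(s_3).
\end{align*}
It is bounded at all finite places. Indeed, the traces and determinants of $s_1,s_2,s_1s_2$ are integral, so these matrices span, together with $1$, a finite $\Z[\zeta]$-algebra.

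Let $\psi$ be the character of $\Gamma$ with values $(\zeta^{-1},\zeta,1)$ on the generators. Let $U$ and $U'$ be the irreducible $\mathrm{PGL}_2$-modules of dimensions $3$ and $5$, on which $\gamma_i$ acts by $s_i$. They are irreducible $\Gamma$-modules, and $\mathfrak{sl}_3=U\oplus U'$. From \eqref{euler} we get
\begin{align}\label{es}
\begin{split}
&e(U)=e(U')=0,\qquad e(\CC)=-2,\qquad e(\psi^m)=0\quad(30\nmid m),\\
&e(U\otimes\psi^m)=2\quad(0<|m|<10),\qquad e(U\otimes\psi^{\pm10})=1.
\end{split}
\end{align}
For $G_2$, the $\Gamma$-module $\g$ is the sum of $U$, $U'$ and $U\otimes\psi^{\pm10}$. For $F_4$ and $E_8$, the weight spaces of $T_M$ in $\g$ are the following $\Gamma$-modules:
\begin{itemize}
\item the zero weight space $U\oplus U'\oplus\z$;
\item the root spaces of $\mathfrak m$, of the form $\psi^m$ with $0<|m|\leq11$;
\item the spaces $\g^{\pm\eta}\simeq U\otimes\psi^{\pm m_\eta}$, for the weights $\eta$ of $J$.
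\end{itemize}
In all cases $H^0(\Gamma,\g)=\z$.

\vspace{5pt}
\textbf{\emph{Step 1: All real representations near $\rho_0$ are Hodge.}}
\vspace{5pt}

Consider an indefinite place. The element $w$ fixes $\Delta\subset\cD$ pointwise, so Lemma \ref{disc} gives a period map $f$ for $\rho_0$. The line bundle $\cL=f^*T_\Delta$ has degree $-\frac4{30}$ and weights $\frac{15}{30},\frac{10}{30},\frac1{30}$.

The bundle $f^*T^h_\cD$ is a sum of line bundles $\cL\otimes\psi^m$ with $|m|\leq10$, and $f^*(T_\cD/T^h_\cD)=\cL^2$. By \eqref{rr},
\begin{align*}
\chi(\cL\otimes\psi^m)&=-\tfrac4{30}+1-\tfrac{(15-m)+(10+m)+1}{30}=0,\\
\chi(\cL^2)&=-\tfrac8{30}+1-\tfrac{0+20+2}{30}=0,\\
\chi(\cL^2\otimes\cK)&=\chi(\cL^2)-2+2=0.
\end{align*}
All these line bundles are acyclic. Thus $f$ is unobstructed, and Lemma \ref{open} applies.

\vspace{5pt}
\textbf{\emph{Step 2: One component has smooth real points near $\rho_0$ at every place.}}
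\vspace{5pt}

For $F_4$ and $E_8$, and for $k\in\{1,7,11,13\}$, let $A_k$ be the set of $\eta\in A$ such that $km_\eta$ is congruent modulo $30$ to an integer of absolute value less than $10$.

\begin{lemma}\label{sign}
Let $v$ be a real place at which $\zeta\mapsto\zeta^k$, and let $\eta\in A_k$. Then the Hermitian intersection form on the two-dimensional space $H^1(\Gamma,\g^\eta)$ is indefinite at $v$.
\end{lemma}

\begin{proof}
The cohomology of a polarized complex variation over a compact curve carries a polarized Hodge structure. Its graded pieces are the hypercohomology groups of the graded de Rham complex, and the intersection form is definite of opposite signs on consecutive pieces \cite{zu}. We apply this on a Galois cover and take invariants.

\begin{description}
\item[Case I $k=1$] Put $m=m_\eta$. The Hodge bundles of $U$ are $\cL^{-1},\mathcal O,\cL$. Two consecutive graded pieces of the de Rham complex are
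\begin{align*}
[\psi^m\to\cL\otimes\psi^m\otimes\cK],\qquad[\cL^{-1}\otimes\psi^m\to\psi^m\otimes\cK].
\end{align*}
By \eqref{rr}, their terms have Euler characteristics $(0,1)$ and $(-1,0)$, respectively. So both complexes have non-zero first hypercohomology.

\item[Case II $k\neq1$] The module is unitary. Let $m\equiv km_\eta$ modulo $30$, with $0<|m|<10$. The sums of the weights at the three cone points are
\begin{align*}
\tfrac{2(15-m)}{30}+\{-\tfrac m{30}\},\qquad\{\tfrac m{30}\}+\tfrac{(10+m)+(20+m)}{30},\qquad1,
\end{align*}
where $\{\cdot\}$ is the fractional part. The total is $4$, so the associated bundle has $\chi=-1$. Thus $h^{0,1}=1$, and hence $h^{1,0}=1$.
\end{description}
In both cases the form takes both signs.
\end{proof}

\begin{proposition}\label{comp}
Exactly one geometric irreducible component $Y$ of $\Hom(\Gamma,\bG_\varphi)$ contains $\rho_0$. In particular, $Y$ is defined over $K$. For every real place $v$, there are smooth points of $Y(K_v)$ with $H^0(\Gamma,\g)=0$ arbitrarily close to $\rho_0$.
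\end{proposition}

\begin{proof}
Near $\rho_0$, the representation scheme is the fiber over $1$ of the multiplication map on the product of the three conjugacy classes. The differential of this map has kernel $Z^1(\Gamma,\g)$ and cokernel $H^2(\Gamma,\g)\simeq\z^*$. For $G_2$ we have $\z=0$, so $\rho_0$ is a smooth point and we are done.

In the other two cases, the implicit function theorem presents the germ as the zero scheme of an analytic map
\begin{align*}
\Psi:(Z^1(\Gamma,\g),0)\to\z^*
\end{align*}
without linear term. Its quadratic term is $\Psi_2(u)=\frac12[u\cup u]$ (cf. \cite{go}). The same holds over $\R$ at each real place.

By \eqref{es}, $H^1(\Gamma,\g)$ is the sum of the spaces $H^1(\Gamma,\g^{\pm\eta})$ with $\eta\in A$. Write $u_{\pm\eta}$ for the components of the class of $u$. By invariance of the Killing form, we have up to a non-zero constant
\begin{align*}
\Psi_2(u)=\sum_{\eta\in A}q_\eta(u)\,\eta,\qquad q_\eta(u)=u_\eta\cup u_{-\eta}.
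\end{align*}
By Poincar\'e duality, the $q_\eta$ are non-degenerate quadratic forms in disjoint sets of four variables. So $(q_\eta):Z^1(\Gamma,\g)\to\CC^A$ is flat with integral fibers. Since $A$ spans $\z^*$, the scheme $Q=\{\Psi_2=0\}$ is integral of codimension $\dim\z$.

The tangent cone at $\rho_0$ is a closed subscheme of $Q$ of dimension at least $\dim Q$, so it equals $Q$. The local ring at $\rho_0$ is therefore a domain. This proves the first assertion.

Let $v$ be a real place at which $\zeta\mapsto\zeta^k$. Complex conjugation exchanges $\g^\eta$ and $\g^{-\eta}$. On real classes, $q_\eta$ is thus a constant multiple of the Hermitian form of Lemma \ref{sign}. Choose a real cocycle $u$ with $u_\eta$ non-zero and isotropic for $\eta\in A_k$, and with $u_\eta=0$ otherwise. Then $\Psi_2(u)=0$. The differential of $\Psi_2$ at $u$ is surjective, because $A_k$ spans $\z^*$ by Lemma \ref{weights}.

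Apply the implicit function theorem to $(t,u')\mapsto t^{-2}\Psi(tu')$ at $(0,u)$. We obtain real zeros of $\Psi$ tending to $0$ at which $\Psi$ is a submersion. They are smooth points of $Y$ with $H^2(\Gamma,\g)=0$, and hence with $H^0(\Gamma,\g)=0$.
\end{proof}

\textbf{\emph{Step 3: The general point of $Y$ acts irreducibly on $\g$.}}
\vspace{5pt}

\begin{lemma}\label{sub}
If $\h\subset\g$ is a $\rho_0$-invariant subalgebra with $e(\g/\h)=0$, then $\h=\g$.
\end{lemma}

\begin{proof}
We treat $G_2$ separately.
\begin{description}
\item[Case I $G=G_2$] By \eqref{es}, $\h$ contains both $U\otimes\psi^{10}$ and $U\otimes\psi^{-10}$. These are the short root spaces, which generate $\g$.

\item[Case II $G=F_4$ or $E_8$] The torus $T_M$ commutes with $\rho_0$. Replace $\h$ by a $T_M$-fixed point in the closure of its orbit in the Grassmannian. This changes neither $\dim\h$ nor $e(\g/\h)$. Now $\h$ is the sum of its intersections with the weight spaces, and each $\g^{\pm\eta}$ is either contained in $\h$ or meets it trivially.

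Let $c$ be the codimension of $\h\cap\z$ in $\z$. By \eqref{es}, the equality $e(\g/\h)=0$ says that exactly $c$ of the spaces $\g^{\pm\eta}$, $\eta\in A$, are missing from $\h$. Let $A'$ be the set of $\eta\in A$ for which both $\g^{\pm\eta}$ lie in $\h$. Then $j:=|A\backslash A'|\leq c$.

For $\eta\in A'$, the algebra $\h$ contains the coroot of any root in $\g^\eta$. It also contains the $\Gamma$-invariant component of this coroot, which is a non-zero multiple of $\eta$ under $\z\simeq\z^*$. So $c$ is at most the codimension of the span of $A'$. By Lemma \ref{weights}, $A$ still spans after any one element is removed. If $j\geq1$, this gives $c\leq j-1$, a contradiction.

Hence $A'=A$. Each simple root of $\mathfrak m$ is a difference $\eta-\eta'$ of elements of $A$, and its root space is $[\g^\eta,\g^{-\eta'}]$. The same applies to its negative. So $\h\supset\mathfrak m$, and then $\h$ contains $\CC^3\otimes J$ and its dual. These generate $\g$.
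\end{description}
The lemma is proved.
\end{proof}

\begin{proposition}\label{irr}
The locus $Y^\circ\subset Y$ of representations which are absolutely irreducible on $\g$ is non-empty and Zariski open.
\end{proposition}

\begin{proof}
Openness is clear. Let $Y_1\subset Y$ be the set of $\rho$ preserving a proper subalgebra $\h$ with $e(\g/\h)=0$. The $\gamma_i$ have finite order, so $e(\g/\h)$ is locally constant on the variety of pairs $(\rho,\h)$. Since Grassmannians are proper, $Y_1$ is closed. By Lemma \ref{sub}, it does not contain $\rho_0$.

Take a definite place $v$, and put $G_c=\bG_\varphi(K_v)$. Let $\Omega$ be the set of $\rho\in Y(K_v)\backslash Y_1$ with $H^0(\Gamma,\g)=0$. By Proposition \ref{comp}, it is a non-empty manifold of dimension $\dim\g+e(\g)$. It is stable under conjugation by $G_c$.

Let $H\subsetneq G_c$ be a closed subgroup with complexified Lie algebra $\h$, and let $\rho\in\Omega$ take values in $H$. The module $\g/\h$ is a direct summand of $\g$, so $e(\g/\h)=h^1(\Gamma,\g/\h)\geq0$. As $\rho\notin Y_1$, this number is positive. Therefore
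\begin{align*}
\dim Z^1(\Gamma,\h)=\dim\h+e(\h)<\dim\h+e(\g).
\end{align*}
It follows that the points of $\Omega$ which can be conjugated into $H$ form a semialgebraic set of dimension less than $\dim\Omega$. A compact Lie group has countably many conjugacy classes of closed subgroups. Hence some $\rho\in\Omega$ has dense image in $G_c$, and this $\rho$ lies in $Y^\circ$.
\end{proof}

We can now finish the proofs of the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
The Hermitian case was treated in Section \ref{herm}. In the remaining cases we verify the three conditions of Proposition \ref{skolem} for $Y$ and $Y^\circ$.
\begin{enumerate}
\item By Steps 1 and 2, each $Y(K_v)$ with $v$ real contains a non-empty open set $\Omega_v$ of smooth points which are Hodge.
\item The point $\rho_0$ is bounded at every finite place.
\item $\Ad\rho_0$ is reducible, so its character differs from that of any point of $Y^\circ$.
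\end{enumerate}
We obtain a totally real field $K'$ and a point $\rho\in Y^\circ(K')$ of type $(S,p_0)$ which is Hodge at every real place. Its image is infinite, because it is unbounded at a place over $p_0$. The Lie algebra of its Zariski closure is then a non-zero invariant subspace of $\g$, so $\rho$ is Zariski dense. Proposition \ref{descent} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose a prime $p_0\notin S$, and carry out the construction for the pair $(S\cup\{p_0\},p_0)$. The factor of $\mathbb V\otimes\CC$ at a non-compact place is non-unitary and has Zariski dense monodromy in $G$. It has property $(\widetilde P_S)$ by the last assertion of Proposition \ref{descent}.
\end{proof}

\begin{remark}
The positions of the cone points were used only to define the map from $X$. The same results therefore hold for every smooth projective curve with a map to $\mathbb P^1$ having ten fibers whose multiplicities are all divisible by $30$. For $G_2$, $F_4$ and $E_8$, three such fibers suffice.
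\end{remark}

\appendix

\section{Weights of the Module $J$}\label{app}

\begin{lemma}\label{weights}
Let $G$ be $F_4$ or $E_8$.
\begin{enumerate}
\item $A_k$ spans $\z^*$ for $k=1,7,11,13$.
\item $A$ contains two disjoint subsets which span $\z^*$.
\item Every simple root of $\mathfrak m$ is a difference of two elements of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A_1=A$. The values of $|m_\eta|\leq8$ allowed in the other $A_k$ are
\begin{align*}
k=7:\ 1,3,4,5,8;\qquad k=11:\ 2,3,5,6,8;\qquad k=13:\ 2,3,4,5,7.
\end{align*}

\begin{description}
\item[Case I $G=F_4$] Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the weights of $\CC^3$. The set $A$ consists of $2\epsilon_1$, $\epsilon_1+\epsilon_2$, $\epsilon_2+\epsilon_3$, $2\epsilon_3$, with $m_\eta=2,1,-1,-2$. The two weights with $|m_\eta|=1$ span $\z^*$, and so do the two with $|m_\eta|=2$. This gives (1) and (2). The simple roots are $2\epsilon_1-(\epsilon_1+\epsilon_2)$ and $(\epsilon_2+\epsilon_3)-2\epsilon_3$.

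\item[Case II $G=E_8$] In terms of the fundamental weights of $E_6$, in Bourbaki's numbering, the weights of $J$ with $m_\eta>0$ are as follows.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$m_\eta$&$\eta$\\
\hline
$8$&$\varpi_1$\\
$7$&$-\varpi_1+\varpi_3$\\
$6$&$-\varpi_3+\varpi_4$\\
$5$&$\varpi_2-\varpi_4+\varpi_5$\\
$4$&$-\varpi_2+\varpi_5,\quad\varpi_2-\varpi_5+\varpi_6$\\
$3$&$-\varpi_2+\varpi_4-\varpi_5+\varpi_6,\quad\varpi_2-\varpi_6$\\
$2$&$\varpi_3-\varpi_4+\varpi_6,\quad-\varpi_2+\varpi_4-\varpi_6$\\
$1$&$\varpi_1-\varpi_3+\varpi_6,\quad\varpi_3-\varpi_4+\varpi_5-\varpi_6$\\
\hline
\end{tabular}
\end{center}
Those with $m_\eta<0$ are obtained by changing the sign and exchanging the indices $1\leftrightarrow6$ and $3\leftrightarrow5$.

The weights with $|m_\eta|\in\{3,5\}$ span the hyperplane generated by
\begin{align*}
\varpi_1,\quad\varpi_2,\quad\varpi_6,\quad\varpi_3-\varpi_4,\quad\varpi_5-\varpi_4.
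\end{align*}
Neither $-\varpi_2+\varpi_5$, which has $m_\eta=4$, nor $-\varpi_2+\varpi_4-\varpi_6$, which has $m_\eta=2$, lies in it. This proves (1). The weights with $|m_\eta|\in\{3,4,5\}$ and those with $|m_\eta|\in\{2,6,7,8\}$ give (2). For (3), the simple roots $\alpha_1,\alpha_3,\alpha_4$ are the successive differences of the first four rows. The roots $\alpha_2,\alpha_5$ are the differences between the rows $m_\eta=5$ and $m_\eta=4$, and $\alpha_6=(\varpi_2-\varpi_5+\varpi_6)-(\varpi_2-\varpi_6)$.
\end{description}
This covers both groups.
\end{proof}

\end{document}
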